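\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd,bm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ns}{\n^\sigma}
\newcommand{\gse}{\dot\g^\sigma}
\newcommand{\cc}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Fl}{\mathscr F}
\newcommand{\A}{\mathscr A}
\newcommand{\Ch}{\mathsf C}
\newcommand{\K}{\mathsf k}
\newcommand{\sym}{\mathsf s}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ox}{\otimes}
\newcommand{\wx}{\wedge}
\newcommand{\ol}{\overline}
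\newcommand{\Wedge}[1]{\bigwedge\nolimits^{\!#1}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\act}{act}

\begin{document}
\title[Cyclotomic arrangements and Casimir identities]{Cyclotomic discriminantal arrangements\\ and Casimir identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko and Young showed that the geometric form of a cyclotomic discriminantal arrangement is a Shapovalov form, provided that the fixed-point subalgebra of the underlying diagram automorphism is centrally extended. We give a short self-contained proof. Both forms obey the same Casimir identity at every edge of the arrangement, and this identity determines them.

The proof gives a closed formula for the cocycle of the extension, and it includes the non-cyclotomic theorem of Schechtman and Varchenko.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

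\section{Introduction and overview}
Hypergeometric solutions of the Knizhnik--Zamolodchikov equations and Bethe vectors of Gaudin models both rest on a dictionary between hyperplane arrangements and Lie algebras. The dictionary is due to Schechtman and Varchenko \cite{SV}. It identifies the flag complex of a discriminantal arrangement with a chain complex of a free Lie algebra, and the geometric form on flags with the Shapovalov form.

With the cyclotomic Gaudin models of \cite{ViY} in view, Varchenko and Young \cite{VY} extended the dictionary to Lie algebras with a diagram automorphism. They found that in general the two forms agree only after the fixed-point subalgebra has been centrally extended. The purpose of this paper is to give a short proof of their theorem. We first recall its statement.

\subsection{Cartan data and chain complexes}\label{data}
Let $\h$ be a finite-dimensional complex vector space with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$, and let $\alpha_1,\dots,\alpha_R\in\h^*$ be linearly independent. The form identifies $\mu\in\h^*$ with an element $h_\mu\in\h$. Put $h_s:=h_{\alpha_s}$. Let $\g$ be generated by the abelian Lie algebra $\h$ and elements $E_s,F_s$, $1\le s\le R$, subject only to
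\[ [E_s,F_{s'}]=\delta_{ss'}h_s,\qquad [h,E_s]=\alpha_s(h)E_s,\qquad [h,F_s]=-\alpha_s(h)F_s\qquad(h\in\h).\]
Then $\g=\n\oplus\h\oplus\n_+$, where $\n$ is free on the $F_s$ and $\n_+$ is free on the $E_s$. Let $\sigma$ be a \emph{diagram automorphism} of order $T$. This means that $\sigma\h=\h$, $\sigma E_s=E_{\sigma s}$ and $\sigma F_s=F_{\sigma s}$ for a permutation $s\mapsto\sigma s$, which then preserves the numbers $(\alpha_s,\alpha_{s'})$. Write $\bar x:=\sum_{k\in\Z_T}\sigma^kx$, where $\Z_T=\Z/T\Z$.

Given $\Lambda_0\in(\h^\sigma)^*$ and $\Lambda_1,\dots,\Lambda_N\in\h^*$, consider the $\ns$-module
\[ M(\bm\Lambda):=M^\sigma(\Lambda_0)\ox M(\Lambda_1)\ox\dots\ox M(\Lambda_N)\cong U(\ns)\ox U(\n)^{\ox N}.\]
Here $M(\Lambda_j)$ is a Verma module over $\g$, and $M^\sigma(\Lambda_0)$ is a Verma module over a central extension $\gse=\g^\sigma\oplus\C\K$, with $\K$ acting as $1$. The spaces $C_p:=\Wedge p\ns\ox M(\bm\Lambda)$ form a complex, with
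\begin{multline}\label{d}
d(x_p\wx\dots\wx x_1\ox w)=\sum_i(-1)^{i-1}x_p\wx\dots\widehat{x_i}\dots\wx x_1\ox x_iw\\
+\sum_{i<j}(-1)^{i+j}x_p\wx\dots\widehat{x_j}\dots\widehat{x_i}\dots\wx x_1\wx[x_j,x_i]\ox w.
\end{multline}
The Shapovalov forms $S$ of $\n$ and of the Verma modules (\S\ref{ext}) give a form on $C_p$,
\begin{equation}\label{Sp}
S^p(x_p\wx\dots\wx x_1\ox w_0\ox\dots\ox w_N,\ x'_p\wx\dots\wx x'_1\ox w'_0\ox\dots\ox w'_N):=\det\big(S(x_i,x'_l)\big)\prod_{j=0}^NS(w_j,w'_j).
\end{equation}
Suppose $\sigma$ has $r$ orbits on $\{1,\dots,R\}$. For $\lambda\in\Z_{\ge0}^r$, let $(C_p)_\lambda$ be the subspace having degree $\lambda_n$ in the generators of the $n$th orbit, for each $n$. Let $\mathcal S^p:(C_p)_\lambda\to(C_p)_\lambda^*$ be the map defined by $S^p$.

\subsection{Cyclotomic discriminantal arrangements}\label{cda}
Let $m:=\lambda_1+\dots+\lambda_r$; we ignore the trivial case $m=0$. Choose a representative of each orbit, and let $c(1),\dots,c(m)$ list these representatives, the $n$th being repeated $\lambda_n$ times. Let $\omega$ be a primitive $T$th root of unity, and let $z_1,\dots,z_N\in\C^\times$ have distinct $T$th powers. Let $t_1,\dots,t_m$ be coordinates on $\C^m$. For $u=(k,i)$ in $\I:=\Z_T\times\{1,\dots,m\}$, put
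\[ \tau u:=(k+1,i),\qquad t_u:=\omega^kt_i,\qquad c(u):=\sigma^kc(i).\]
The \emph{cyclotomic discriminantal arrangement} $\cc$ consists of the hyperplanes $t_u=t_{u'}$ (for $u,u'$ in different $\tau$-orbits), $t_u=z_j$ and $t_u=0$. Their weights are
\begin{equation}\label{wts}
a(t_u=t_{u'}):=(\alpha_{c(u)},\alpha_{c(u')}),\quad a(t_u=z_j):=-\Lambda_j(h_{c(u)}),\quad a(t_u=0):=-\Lambda_0(\bar h_{c(u)}).
\end{equation}
The weights define the \emph{geometric form} $G$ on each flag space $\Fl^k$ of $\cc$. Equivalently, they define a map $\mathcal G^k$ from $\Fl^k$ to its dual, the Orlik--Solomon space $\A^k$ (\S\ref{arr}).

\subsection{Main result: Shapovalov and geometric forms}
The two sides are linked by an intermediate complex $\Ch_\bullet$, with maps $\psi:\Ch_p\to\Fl^{m-p}$, $\sym:(C_p)_\lambda\to\Ch_p$ and $\pi:\Ch_p\to(C_p)_\lambda$. A finite group $W$ acts on the arrangement, and a superscript $W$ on $\Fl^k$ or $\A^k$ denotes the skew-invariant part. These objects are those of \cite{VY}, and we construct them in \S\ref{free} and \S\ref{symm}.

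\begin{thm}[{\cite[Theorem 1.3]{VY}}]\label{main}
There is a central extension $\gse=\g^\sigma\oplus\C\K$, depending only on $\g$ and $\sigma$, such that for all $N$, $\bm\Lambda$, $\lambda$ and $p$ the diagram
\[\begin{CD}
(C_p)_\lambda @>{\mathcal S^p}>> (C_p)_\lambda^*\\
@V{\psi\circ\sym}VV @VV{(\pi\circ\psi^{-1})^*}V\\
(\Fl^{m-p})^W @>{\ (-1)^{m-p}T^p\,\mathcal G^{m-p}\ }>> (\A^{m-p})^W
\end{CD}\]
commutes. The vertical maps are isomorphisms, and $\psi\circ\sym$ is an isomorphism of complexes.
\end{thm}

\begin{rem}
References to \cite{VY} are to the arXiv version. The weights \eqref{wts} are those of the master function in \cite[\S9.3]{VY}, with $(\alpha_s,\Lambda_0)$ read as $\Lambda_0(\bar h_s)$, and we take $S(F_s,F_s)=1$. A few formulas in \cite[\S7]{VY} differ from these by a sign, by a factor $T_i/T$ (where $T_i$ is the length of an orbit), or by $k\mapsto-k$. We use the normalizations that the cases $m\le2$ of the theorem require.
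\end{rem}

\subsection{Casimir identities and the origin of the extension}
For an edge $L$ of an arrangement, let $d_L$ be the component of the flag differential that ends at $L$, and let $a(L)$ be the total weight of the hyperplanes containing $L$. The Orlik--Solomon relation gives
\[ d_L\,d_L^*=a(L)\,\id,\]
where the adjoint is taken with respect to $G$. For generic weights these identities determine $G$, by induction on codimension. So it is enough to check them for the suitably scaled Shapovalov form.

The Lie-theoretic counterpart of $d_Ld_L^*$ is a Casimir operator. Its eigenvalues on $\n$ and on the $M(\Lambda_j)$ are the required ones. On $\ns$ it differs from the required quadratic function of the weight by an operator $D$, which turns out to be a self-adjoint derivation. Such a derivation defines a central extension of $\g^\sigma$. In the Casimir operator of $M^\sigma(\Lambda_0)$ the new central term cancels $D$; see \eqref{cancel}.

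\subsection{Relation to earlier work}
In \cite{VY}, the map $\psi$ is built from an explicit list of the flag relations, and flags that avoid the hyperplanes $t_i=0$ are handled by the non-cyclotomic theorem \cite[Theorem 6.6]{SV}. The cocycle is defined geometrically. Its cocycle identity, and the comparison of forms on $M^\sigma(\Lambda_0)$, are proved by matching signed tuples of hyperplanes, and further inductions carry the results through symmetrization. We need none of these steps, and the non-cyclotomic theorem is the case $T=1$ of our argument.

The ingredients are classical. The cobracket of \S\ref{cob} is the standard one of Drinfeld \cite{D}. It was related to arrangements in \cite[\S6]{SV}, together with the coaction on ordinary Verma modules. It is well known that cobracket followed by bracket is a derivation of any Lie bialgebra (see e.g.\ \cite{FJ}), and the passage from a derivation to a $2$-cocycle is the one used for affine algebras \cite[Ch.~7]{K}. For $\sigma=\id$ our Casimir identities are those of \cite[\S2.6, \S11.6]{K}; compare Kostant's Laplacian \cite{Ko}. The identity for $d_Ld_L^*$ comes from the usual contracting homotopy of the Aomoto complex \cite{Y}. Iterating it expresses $G^{-1}$ as a sum over flags, of the kind studied by Lam \cite{L}. What we add is the use of these identities to compare the two forms, and the algebraic formula for the cocycle.

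We quote only the following: the duality of flags and forms for a general arrangement (\S\ref{flags}); the triangular decomposition and invariant form of $\g$, and the existence of Shapovalov forms; the PBW theorem; and the dimension $(n-1)!$ of the multilinear part of the free Lie algebra on $n$ generators.

\subsection{Structure of the paper}
The Casimir identity is proved for arrangements in \S\ref{arr}, and for Lie algebras in \S\ref{ext}, where $\gse$ is defined. In \S\ref{free} and \S\ref{bf} we treat chains in which each $\tau$-orbit of generators occurs once. Theorem \ref{main} is deduced from this case in \S\ref{symm}. In \S\ref{prop} we compare our cocycle with that of \cite{VY}.

\section{Hyperplane arrangements}\label{arr}
In this section $\cc$ is any finite set of affine hyperplanes in $\C^m$, with any weights $a:\cc\to\C$.

\subsection{Flags and forms}\label{flags}
An \emph{edge} is a non-empty intersection of hyperplanes of $\cc$. A \emph{flag} is a chain of edges $\C^m=L^0\supset\dots\supset L^k$ with $\operatorname{codim}L^i=i$. The space $\Fl^k$ is spanned by such flags, modulo the following relations: for $0<i<k$, the sum over all choices of $L^i$, the other edges being fixed, is zero. Sorting flags by their last edge gives $\Fl^k=\bigoplus_L\Fl_L$. The differential $d:\Fl^{k-1}\to\Fl^k$ appends an edge in all possible ways. Let $d_L:\Fl^{k-1}\to\Fl_L$ be its components.

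We say $k$ hyperplanes are \emph{independent} if they meet in an edge of codimension $k$. The \emph{Orlik--Solomon algebra} $\A^\bullet$ is the exterior algebra on the set $\cc$, modulo the products of hyperplanes that are not independent and the relations
\begin{equation}\label{OS}
\sum_{i=1}^{k+1}(-1)^iH_1\wx\dots\widehat{H_i}\dots\wx H_{k+1}=0
\end{equation}
for hyperplanes $H_1,\dots,H_{k+1}$ that meet but are not independent.

For a flag $F=(L^0\supset\dots\supset L^k)$, let $F(H_1,\dots,H_k)$ be the sign of the permutation $\rho$ for which $L^i=H_{\rho(1)}\cap\dots\cap H_{\rho(i)}$ for all $i$, or zero if there is no such $\rho$. This pairing gives an isomorphism $\Fl^k\cong(\A^k)^*$ \cite[\S2]{SV}. Elements of $\Fl_L$ vanish on tuples whose intersection is not $L$. Hence the spaces $\Fl_L$ are mutually orthogonal for the \emph{geometric form}
\[ G(F,F'):=\frac1{k!}\sum_{H_1,\dots,H_k\in\cc}a(H_1)\cdots a(H_k)\,F(H_1,\dots,H_k)\,F'(H_1,\dots,H_k).\]

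\subsection{Conformal maps}
Let $X$ and $Y$ carry symmetric bilinear forms, possibly degenerate. Call a linear map $f:X\to Y$ \emph{conformal with factor $\kappa$} if there is a linear map $f^*:Y\to X$ such that
\[ (f^*y,x)=(y,fx)\quad\text{for all }x,y,\qquad\text{and}\qquad ff^*=\kappa\,\id_Y.\]

\begin{lem}\label{conf}\leavevmode
\begin{enumerate}[(i)]
\item Given $f$, the form on $X$, and $\kappa\ne0$, at most one form on $Y$ makes $f$ conformal with factor $\kappa$.
\item If $f$ is conformal with factor $\kappa$, so is $\pm f\ox\id_Z$, for any form on $Z$. Multiplying the forms on $X$ and $Y$ by non-zero scalars $b$ and $b'$ changes the factor to $\kappa b'/b$.
\item If $X=\bigoplus_iX_i$ is an orthogonal sum and each $f|_{X_i}$ is conformal with factor $\kappa_i$, then $f$ is conformal with factor $\sum_i\kappa_i$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(\cdot,\cdot)_1$ and $(\cdot,\cdot)_2$ are two forms as in (i), with adjoints $f_1^*$ and $f_2^*$, then
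\[ \kappa\,(y,y')_1=(y,ff_2^*y')_1=(f_1^*y,f_2^*y')=(ff_1^*y,y')_2=\kappa\,(y,y')_2.\]
For (ii) and (iii), take the adjoints $\pm f^*\ox\id_Z$, $(b'/b)f^*$ and $\sum_i(f|_{X_i})^*$.
\end{proof}

\subsection{The Casimir identity at an edge}
\begin{prop}\label{geo}
For every edge $L$ of codimension $k\ge1$, the map $d_L:\Fl^{k-1}\to\Fl_L$ is conformal for $G$, with factor $a(L):=\sum_{H\supset L}a(H)$.
\end{prop}
\begin{proof}
Let $H_1\cap\dots\cap H_k=L$. An ordering of these hyperplanes cuts out a flag $(F'\supset L)$ exactly when its first $k-1$ terms cut out $F'$. Hence, for $F'\in\Fl^{k-1}$,
\begin{equation}\label{dL}
(d_LF')(H_1,\dots,H_k)=\sum_{i=1}^k(-1)^{k-i}F'(H_1,\dots,\widehat{H_i},\dots,H_k).
\end{equation}
Let $\delta:\Fl_L\to\Fl^{k-1}$ be the transpose of right multiplication by $\sum_Ha(H)H$ in $\A^\bullet$, so that
\[ (\delta F)(H_1,\dots,H_{k-1})=\sum_Ha(H)\,F(H_1,\dots,H_{k-1},H).\]
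Insert \eqref{dL} into $G(F,d_LF')$. By skew-symmetry the $k$ terms contribute equally, and we get $G(F,d_LF')=G(\delta F,F')$. Next,
\[ (d_L\delta F)(H_1,\dots,H_k)=\sum_Ha(H)\sum_{i=1}^k(-1)^{k-i}F(H_1,\dots,\widehat{H_i},\dots,H_k,H).\]
If $H\not\supset L$ the inner sum is zero, because $F\in\Fl_L$. If $H\supset L$ it is $F(H_1,\dots,H_k)$, by \eqref{OS}. Thus $d_L\delta=a(L)\,\id$.
\end{proof}

\section{The cobracket and the central extension}\label{ext}
We keep the data of \S\ref{data}. Everything in this section applies also with $\sigma$ replaced by $\id$, and in that case we drop the superscript $\sigma$.

\subsection{Weights and the form $S$}
For $g\in\g$ write $g=g_-+g_0+g_+$ according to $\g=\n\oplus\h\oplus\n_+$, and put $g_\le:=g_-+g_0$. Let $\n_\mu$ be the span of the commutators in $F_{s_1},\dots,F_{s_n}$ with $\sum_i\alpha_{s_i}=\mu$. Let $\varphi$ be the anti-involution of $\g$ that fixes $\h$ and exchanges $E_s$ with $F_s$. It commutes with $\sigma$.

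The form on $\h$ extends to an invariant symmetric bilinear form $K$ on $\g$, which pairs only opposite weights and has $K(E_s,F_{s'})=\delta_{ss'}$ \cite[\S2.2]{K}. The \emph{Shapovalov form} on $\n$ is the symmetric form $S(x,y):=K(\varphi x,y)$. The spaces $\n_\mu$ are mutually orthogonal, and
\begin{equation}\label{contra}
S(F_s,F_{s'})=\delta_{ss'},\qquad S([x,z],y)=S(z,[\varphi x,y]_-).
\end{equation}
These properties determine $S$, so it is $\sigma$-invariant. Tensor products carry the product form.

Let $P:=\frac1T\sum_{k\in\Z_T}\sigma^k$, acting on $\g$ and on the span of the $\alpha_s$. Say that $x\in\ns$ has \emph{weight} $\beta$ if $x\in\bigoplus_{P\mu=\beta}\n_\mu$. Then $[x,h]=\beta(h)x$ for $h\in\h^\sigma$. For $\beta=P\alpha_{s_1}+\dots+P\alpha_{s_n}$, put
\begin{equation}\label{q}
q^\sigma(\beta):=-\sum_{i<j}(P\alpha_{s_i},P\alpha_{s_j}),\qquad\text{so that}\qquad q^\sigma(\beta+\gamma)=q^\sigma(\beta)+q^\sigma(\gamma)-(\beta,\gamma).
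\end{equation}

\subsection{The cobracket}\label{cob}
A \emph{$1$-cocycle} is a linear map $\theta$ from a Lie algebra to a module such that $\theta[x,y]=x\cdot\theta y-y\cdot\theta x$. Since $\n$ is free, there is a unique $1$-cocycle
\[ \theta:\n\to\n\ox(\n\oplus\h)\qquad\text{with}\qquad\theta F_s=F_s\ox h_s.\]
The projector $P\ox P$ commutes with the action of $\ns$, so $\theta^\sigma:=(P\ox P)\theta$ is a $1$-cocycle on $\ns$. For $x\in\ns$ of weight $\beta$, put $\nu^\sigma x:=\theta^\sigma x-x\ox h_\beta$. If $y$ has weight $\gamma$, the cocycle identity becomes
\begin{equation}\label{nu}
\nu^\sigma[x,y]=x\cdot\nu^\sigma y-y\cdot\nu^\sigma x-(\beta,\gamma)(x\ox y-y\ox x).
\end{equation}
Since $\nu F_s=0$, the case $\sigma=\id$ shows that $\nu x$ is a skew-symmetric tensor in $\n\ox\n$, with the same total weight as $x$. The same then holds for $\nu^\sigma x=(P\ox P)\nu x\in\ns\ox\ns$.

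For $y\in\n$ and a module $V$, define $\iota_y:\n\ox V\to V$ by $\iota_y(z\ox w):=S(y,z)w$. By \eqref{contra},
\begin{equation}\label{iota}
\iota_y(x\cdot\xi)=x\cdot\iota_y\xi+\iota_{y'}\xi,\qquad\text{where }y':=[\varphi x,y]_-,\quad\text{and so}\quad\varphi y'=[\varphi y,x]_+ .
\end{equation}
The same holds with $\ns$ in place of $\n$.

\begin{lem}\label{adj}
For $x,y,z\in\ns$ we have $\iota_y\theta^\sigma x=[\varphi y,x]_\le$ and $S(\nu^\sigma x,y\ox z)=S(x,[y,z])$.
\end{lem}
\begin{proof}
The second formula follows from the $\n$-component of the first, by \eqref{contra}. For the first, it is enough to treat $\sigma=\id$, because $\iota_y(P\ox P)=P\iota_y$ for $y\in\ns$. If $x=F_s$, both sides are $S(y,F_s)h_s$. Suppose the formula holds for $x$ and for $x'$, with $y$ arbitrary. Then \eqref{iota} gives
\[ \iota_y(x\cdot\theta x')=\big[x,[\varphi y,x']_\le\big]+\big[[\varphi y,x]_+,x'\big]_\le .\]
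Subtracting the same expression with $x$ and $x'$ exchanged, we find
\[ \iota_y\theta[x,x']=\big[x,[\varphi y,x']\big]_\le+\big[[\varphi y,x],x'\big]_\le=\big[\varphi y,[x,x']\big]_\le.\qedhere\]
\end{proof}

\subsection{Definition of the derivation $D$ and the extension $\gse$}
Write $\br(x\ox y):=[x,y]$. For $x\in\ns$ of weight $\beta$, define
\begin{equation}\label{D}
Dx:=q^\sigma(\beta)\,x-\tfrac12\br\nu^\sigma x.
\end{equation}

\begin{lem}\label{der}
The map $D$ is a weight-preserving derivation of $\ns$, self-adjoint for $S$. If $\sigma=\id$ then $D=0$.
\end{lem}
\begin{proof}
Put $\Delta:=\frac12\br\nu^\sigma$. Applying $\frac12\br$ to \eqref{nu} gives $\Delta[x,y]=[\Delta x,y]+[x,\Delta y]-(\beta,\gamma)[x,y]$. Comparing with \eqref{q}, we see that $D$ is a derivation. By Lemma \ref{adj}, $S(y,\Delta x)=\frac12S(\nu^\sigma y,\nu^\sigma x)$, which is symmetric in $x$ and $y$. If $\sigma=\id$ then $D$ kills the generators $F_s$.
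\end{proof}

Define a skew-symmetric form $\Omega$ on $\g^\sigma=\ns\oplus\h^\sigma\oplus\n_+^\sigma$ by
\begin{equation}\label{Om}
\Omega(\varphi y,x)=-\Omega(x,\varphi y):=S(y,Dx),\qquad x,y\in\ns,
\end{equation}
and by zero on all other pairs of summands.

\begin{prop}
The form $\Omega$ is a $2$-cocycle, and $\Omega(\varphi g,\varphi g')=\Omega(g',g)$ for $g,g'\in\g^\sigma$.
\end{prop}
\begin{proof}
The second claim is the self-adjointness of $D$. For the first, we must show that the cyclic sum of $\Omega([g,g'],g'')$ vanishes. It is enough to take $g,g',g''$ homogeneous, of total weight zero, and not all in $\h^\sigma$. Up to order and the symmetry $\varphi$, there are two cases. For $(h,\varphi y,x)$, with $h\in\h^\sigma$ and $x,y$ of weight $\beta$, the sum is $\beta(h)\big(\Omega(\varphi y,x)+\Omega(x,\varphi y)\big)=0$. For $(\varphi y,x,x')$ it is
\[ S([\varphi x,y],Dx')-S(y,D[x,x'])-S([\varphi x',y],Dx)=S\big(y,\ [x,Dx']-D[x,x']+[Dx,x']\big)=0.\qedhere\]
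\end{proof}

Let $\gse:=\g^\sigma\oplus\C\K$, with $\K$ central and with bracket $[g,g']+\Omega(g,g')\K$. By the proposition this is a Lie algebra, and $\varphi$ extends to an anti-involution of it fixing $\K$. Square brackets will still denote the bracket of $\g$.

\subsection{The Casimir identity on Verma modules}
For $\Lambda\in(\h^\sigma)^*$, let $M=M^\sigma(\Lambda)$ be the $\gse$-module generated by a vector $v$ with relations $\n_+^\sigma v=0$, $hv=\Lambda(h)v$ and $\K v=v$. It is free of rank one over $U(\ns)$, and we grade it by the weights of $U(\ns)$. Its \emph{Shapovalov form} is the unique bilinear form with $S(v,v)=1$ and $S(gw,w')=S(w,\varphi(g)w')$. This form is symmetric, and distinct weights are orthogonal. If $\sigma=\id$ then $\Omega=0$ by Lemma \ref{der}, so we recover the usual Verma module $M(\Lambda)$ and its form.

Let the second tensor factor of $\theta^\sigma x$ act on $M$. Define $\nu_M:M\to\ns\ox M$ by
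\begin{equation}\label{nuM}
\nu_Mv:=0,\qquad\nu_M(xw):=x\cdot\nu_Mw+(\theta^\sigma x)w+Dx\ox w\qquad(x\in\ns).
\end{equation}
This is well defined. Indeed, $\theta^\sigma$ and $D$ are $1$-cocycles, so the rule
\[ x\cdot(w,\xi):=\big(xw,\ x\cdot\xi+(\theta^\sigma x)w+Dx\ox w\big)\]
makes $M\oplus(\ns\ox M)$ into an $\ns$-module. Then $w\mapsto(w,\nu_Mw)$ is the homomorphism from the free module $M$ that sends $v$ to $(v,0)$. If $x$ and $w$ have weights $\beta$ and $\gamma$, then
\begin{equation}\label{thw}
(\theta^\sigma x)w=(\nu^\sigma x)w+\big(\Lambda(h_\beta)-(\beta,\gamma)\big)\,x\ox w.
\end{equation}

\begin{prop}\label{verma}
In weight $\gamma$, the action map $\act:\ns\ox M\to M$ is conformal, with adjoint $\nu_M$ and factor $\kappa(\gamma):=\Lambda(h_\gamma)+q^\sigma(\gamma)$.
\end{prop}
\begin{proof}
We show that $\iota_y\nu_Mw=\varphi(y)w$ for all $y\in\ns$, which gives adjointness, and that $\act\nu_Mw=\kappa(\gamma)w$. Both hold for $w=v$. Assume them for $w$ of weight $\gamma$, and let $x\in\ns$ have weight $\beta$. By \eqref{iota}, Lemma \ref{adj} and \eqref{Om},
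\[ \iota_y\nu_M(xw)=x\varphi(y)w+[\varphi y,x]_+w+[\varphi y,x]_\le w+\Omega(\varphi y,x)w=\varphi(y)xw.\]
Since $\nu^\sigma x$ is skew-symmetric, $\act\big((\nu^\sigma x)w\big)=\frac12(\br\nu^\sigma x)w$. Hence \eqref{nuM}, \eqref{thw} and \eqref{D} give
\begin{equation}\label{cancel}
\act\nu_M(xw)=\kappa(\gamma)xw+\big(q^\sigma(\beta)x-Dx\big)w+\big(\Lambda(h_\beta)-(\beta,\gamma)\big)xw+(Dx)w.
\end{equation}
The terms in $D$ cancel, and by \eqref{q} what remains is $\kappa(\beta+\gamma)xw$.
\end{proof}

\subsection{Dependence on the data}\label{dep}
Call $(\alpha_s,\alpha_{s'})$, $\Lambda_j(h_s)$ and $\Lambda_0(\bar h_s)$ the \emph{numerical data}. The spaces $\n$, $U(\n)$ and $U(\ns)$ do not depend on them. By \eqref{nu}, \eqref{D}, \eqref{nuM} and \eqref{thw}, the maps $\nu$, $D$ and $\nu_M$ on these spaces are polynomial functions of the numerical data. So are the Shapovalov forms, since they are computed recursively by
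\begin{equation}\label{rec}
S(x,[y,z])=S(\nu x,y\ox z),\qquad S(w,yw')=S(\nu_Mw,y\ox w').
\end{equation}

The numerical data can be prescribed freely, provided that the matrix $B=\big((\alpha_s,\alpha_{s'})\big)$ is symmetric and that $B$ and the numbers $\Lambda_0(\bar h_s)$ are $\sigma$-invariant. To see this, let $\h$ have a basis $h_1,\dots,h_R,h_1',\dots,h_R'$ with Gram matrix $\left(\begin{smallmatrix}B&1\\1&0\end{smallmatrix}\right)$, and let $\sigma$ permute both halves of this basis.

\section{Free Lie algebra and the flag complex}\label{free}
From now on $\cc$ is the arrangement of \S\ref{cda}. Let $\fa$ be the free Lie algebra on generators $f_u$, $u\in\I$, with the automorphism $\tau f_u:=f_{\tau u}$. Write $f_i:=f_{(0,i)}$ and $\bar x:=\sum_{k\in\Z_T}\tau^kx$. Let
\[ \Ch_p\subset\Wedge p\fa^\tau\ox U(\fa^\tau)\ox U(\fa)^{\ox N}\]
be the \emph{multilinear part}, in which exactly one generator from each $\tau$-orbit occurs. These spaces form a complex under \eqref{d}. The space $\Ch_m$ is spanned by $e:=\bar f_1\wx\dots\wx\bar f_m\ox1\ox\dots\ox1$.

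\subsection{Edges and islands}\label{isl}
Call a subset of $\I$ \emph{thin} if it meets each $\tau$-orbit at most once. Its \emph{support} is its image in $\{1,\dots,m\}$. An edge $L$ of dimension $p$ is described uniquely by its \emph{islands}, a term we borrow from \cite{SV}:
\begin{enumerate}[(a)]
\item $p$ unordered \emph{swimming islands} $B_1,\dots,B_p$. Each is a non-empty thin set, taken up to translation by $\tau$, and imposes that the $t_u$ with $u$ in this set be equal.
\item The \emph{fixed islands} $A_1,\dots,A_N$. Here $A_j$ is a thin set, and imposes $t_u=z_j$ for $u\in A_j$.
\item The \emph{zero island} $I\subset\{1,\dots,m\}$, which imposes $t_i=0$ for $i\in I$.
\end{enumerate}
The sets $A_j$ and $I$ may be empty. The only condition is that $\{1,\dots,m\}$ be the disjoint union of $I$ and the supports of the other islands.

For a thin set $B$, a subscript $B$ denotes the span of terms containing each $f_u$, $u\in B$, once and no other generator. For $J\subset\{1,\dots,m\}$, a subscript $J$ denotes the part of degree one in each orbit labelled by $J$ and degree zero in the others. The map $x\mapsto\bar x$ is injective on $\fa_B$. Moreover $\fa_J^\tau=\bigoplus\ol{\fa_B}$, summed over thin sets with support $J$ up to translation. Therefore
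\begin{equation}\label{CL}
\Ch_p=\bigoplus_{\dim L=p}\Ch_L,\qquad\Ch_L:=\ol{\fa_{B_p}}\wx\dots\wx\ol{\fa_{B_1}}\ox U(\fa^\tau)_I\ox\bigotimes_{j=1}^NU(\fa)_{A_j}.
\end{equation}
Thus $\Ch_L$ is a tensor product with one factor for each island.

Let $d_L:\Ch_{p+1}\to\Ch_L$ be the components of $d$. We have $[\bar x,\bar y]=\sum_k\ol{[x,\tau^ky]}$ and $\bar xw=\sum_k(\tau^kx)w$. So every term of \eqref{d} merges a swimming island with one other island. Hence $d_L$ vanishes on $\Ch_{L'}$ unless $L'$ arises by splitting one island of $L$, in which case $L'\supset L$. Sum the spaces $\Ch_{L'}$ over all ways of splitting a given island. On this sum, $d_L$ is, up to sign, the identity on the factors of the other islands tensored with the corresponding one of the maps
\begin{subequations}\label{maps}
\begin{alignat}{2}
\bigoplus_{B=B'\sqcup B''}\ol{\fa_{B'}}\ox\ol{\fa_{B''}}&\to\ol{\fa_B},&\qquad\bar x\ox\bar y&\mapsto\ol{[x,y]},\label{ma}\\
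\bigoplus_{\emptyset\ne B\subset A_j}\ol{\fa_B}\ox U(\fa)_{A_j\setminus B}&\to U(\fa)_{A_j},&\bar x\ox w&\mapsto xw,\label{mb}\\
\big(\fa^\tau\ox U(\fa^\tau)\big)_I&\to U(\fa^\tau)_I,&x\ox w&\mapsto xw.\label{mc}
\end{alignat}
\end{subequations}
In \eqref{ma}, each unordered splitting into non-empty parts is taken once, in some chosen order. The three maps are surjective unless $|B|=1$, $A_j=\emptyset$ or $I=\emptyset$, respectively. So $d_L$ is surjective for every $L\ne\C^m$.

\subsection{The map $\psi$}
\begin{thm}\label{psi}
There is a unique isomorphism of complexes $\psi:\Ch_\bullet\to\Fl^{m-\bullet}$ such that $\psi(e)=(\C^m)$ and $\psi(\Ch_L)=\Fl_L$ for every edge $L$.
\end{thm}
\begin{proof}
The inverse of $\psi$ can only be
\[ \chi(L^0\supset\dots\supset L^k):=d_{L^k}\cdots d_{L^1}e.\]
We saw that $d\,\Ch_{L'}\subset\bigoplus_{L\subset L'}\Ch_L$. Hence the relations among flags follow from $d^2=0$, so that $\chi$ is well defined, and $\chi$ commutes with $d$. It is surjective because the $d_L$ are. It remains to show that $\dim\A^\bullet\le\dim\Ch_\bullet$.

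Let the \emph{level} of a hyperplane be the largest $i$ such that $t_i$ occurs in its equation. There are $1+NT+(i-1)T$ hyperplanes of level $i$. Let $H\ne H'$ be two of them. If they are disjoint, then $H\wx H'=0$. Otherwise, eliminating $t_i$ gives a hyperplane $H''\in\cc$ of lower level containing $H\cap H'$, and $H\wx H'=H''\wx H'-H''\wx H$ by \eqref{OS}. By induction on the sum of the levels, $\A^\bullet$ is spanned by products with at most one factor of each level. Thus
\[ \dim\A^\bullet\le\prod_{i=1}^m\big(2+NT+(i-1)T\big).\]

If $|J|=n$, then $\dim\fa_J=(n-1)!\,T^n$ and $\dim\fa^\tau_J=(n-1)!\,T^{n-1}$. A PBW basis vector of $\Ch_\bullet$ is specified by a partition of $\{1,\dots,m\}$ together with a choice for each block $J$. One chooses either a basis vector of $\fa_J^\tau$, placed in the exterior algebra or in $U(\fa^\tau)$, or a basis vector of $\fa_J$, placed in one of the $N$ copies of $U(\fa)$. This gives $(n-1)!\,T^{n-1}(2+NT)$ choices. Since $(n-1)!$ counts the cyclic orders on $J$, we can sum over permutations $\rho$ of $\{1,\dots,m\}$. Writing $\ell(\rho)$ for the number of cycles, we get
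\[ \dim\Ch_\bullet=\sum_\rho T^{m-\ell(\rho)}(2+NT)^{\ell(\rho)}=\prod_{i=1}^m\big(2+NT+(i-1)T\big).\qedhere\]
\end{proof}

The rules defining $\psi$ in \cite[\S4.2]{VY} say that $\psi(e)=(\C^m)$ and $\psi d_L=d_L\psi$ on monomials. So the two maps coincide.

\begin{exmp}
Let $m=2$ and $N=0$. The full flags through the lines $t_2=0$, $t_1=0$ and $\omega^kt_2=t_1$ are sent by $\chi$ to $\bar f_1\bar f_2$, $-\bar f_2\bar f_1$ and $\ol{[\tau^kf_2,f_1]}$. The relation among these $T+2$ flags becomes $\bar f_1\bar f_2-\bar f_2\bar f_1+[\bar f_2,\bar f_1]=0$.
\end{exmp}

\section{The bilinear forms on multilinear chains}\label{bf}
Take any data as in \S\ref{data} whose simple roots $\alpha_u$ are indexed by $\I$ and whose diagram automorphism is $\tau$. The algebra $\n$ is then $\fa$, so \eqref{Sp} defines a form $S^p$ on $\Ch_p$. Give $\cc$ the weights \eqref{wts}, with $c(u)=u$.

\begin{thm}\label{multi}
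On $\Ch_p$ we have $S^p=(-1)^{m-p}\,T^p\,\psi^*G$.
\end{thm}
\begin{proof}
Distinct weights are orthogonal for $S$. So the decomposition \eqref{CL} is orthogonal for $S^p$, and on $\Ch_L$ this form is the product of the forms of the factors. For the same reason,
\begin{equation}\label{bar}
S(\bar x,\bar y)=T\,S(x,y)\qquad\text{for }x,y\in\fa_B.
\end{equation}

Fix an edge $L$ of dimension $p<m$. Each hyperplane containing $L$ involves the variables of just one island. For a given island, let $a_*$ be the total weight of these hyperplanes. We claim that the map \eqref{maps} belonging to the island is conformal with factor $-a_*/T$.

(a) For a swimming island $B$, put $\mu:=\sum_{u\in B}\alpha_u$ and first omit the bars in \eqref{ma}. By Lemma \ref{adj}, an adjoint sends $x$ to the components of $\nu x$ along the chosen orders of the splittings. As $\nu x$ is skew-symmetric, their brackets add up to $\frac12\br\nu x$. This equals $q(\mu)x$, by Lemma \ref{der} for the identity automorphism. Now
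\[ q(\mu)=-\sum_{\{u,u'\}\subset B}(\alpha_u,\alpha_{u'})=-a_*,\]
where the sum is over two-element subsets. By \eqref{bar}, restoring the bars multiplies the forms on source and target by $T^2$ and $T$. So the factor becomes $-a_*/T$.

(b) For a fixed island $A_j$, put $\mu:=\sum_{u\in A_j}\alpha_u$. Without the bar, \eqref{mb} is the action map of $M(\Lambda_j)$ in weight $\mu$. By Proposition \ref{verma} for the identity automorphism, its factor is $\Lambda_j(h_\mu)+q(\mu)=-a_*$. Restoring the bar multiplies the form on the source by $T$, so the factor becomes $-a_*/T$.

(c) For the zero island, \eqref{mc} is the action map of $M^\tau(\Lambda_0)$ in weight $\gamma:=\sum_{i\in I}P\alpha_{(0,i)}$. By Proposition \ref{verma} its factor is
\[ \Lambda_0(h_\gamma)+q^\tau(\gamma)=\frac1T\sum_{i\in I}\Lambda_0(\bar h_{(0,i)})-\frac1T\sum_{\substack{i,j\in I\\i<j}}\ \sum_{k\in\Z_T}(\alpha_{(0,i)},\alpha_{(k,j)}).\]
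This is $-a_*/T$, because $L$ lies in $t_i=0$ and in all $T$ hyperplanes $t_i=\omega^kt_j$, for distinct $i,j\in I$.

This proves the claim. By Lemma \ref{conf}(ii) and (iii), the map $d_L:\Ch_{p+1}\to\Ch_L$ is conformal for the Shapovalov forms, with factor $-a(L)/T$. By Proposition \ref{geo} and Lemma \ref{conf}(ii), it is conformal with the same factor for the forms $(-1)^{m-p}T^p\psi^*G$. The decomposition \eqref{CL} is orthogonal for these forms too. For $p=m$, both forms give $e$ the square $T^m$.

If $a(L)\ne0$ for all $L\ne\C^m$, the theorem now follows from Lemma \ref{conf}(i), by descending induction on $p$. Each $a(L)$ is a non-zero linear function of the numerical data, and both sides of the theorem are polynomial in those data (\S\ref{dep}). So the equality holds for all data.
\end{proof}

\section{Symmetrization}\label{symm}
We return to the data of \S\ref{data} and \S\ref{cda}.

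\subsection{The maps $\sym$ and $\pi$}
Define homomorphisms of Lie algebras
\[ \pi:\fa\to\n,\quad f_u\mapsto F_{c(u)},\qquad\qquad\jmath:\n\to\fa,\quad F_s\mapsto\sum_{c(u)=s}f_u.\]
They intertwine $\tau$ and $\sigma$, and so induce maps of enveloping algebras and of chain complexes. In particular $\pi$ maps $\Ch_p$ to $(C_p)_\lambda$. Let $\sym:(C_p)_\lambda\to\Ch_p$ be $\jmath$ followed by projection to the multilinear part. It is also a map of complexes.

Let $W$ be the group of permutations of $\I$ that commute with $\tau$ and preserve $c$. (It is the product of wreath products denoted $\Sigma\Z_\lambda$ in \cite{VY}.) It acts on $\Ch_p$ by $f_u\mapsto f_{gu}$, and on the weighted arrangement $\cc$ by $t_u\mapsto t_{gu}$. Let $\varepsilon(g)$ be the sign with which $g$ permutes the $\tau$-orbits. Write $\Ch_p^W$ for the invariants in $\Ch_p$. Write $(\Fl^k)^W$ and $(\A^k)^W$ for the subspaces on which $W$ acts by $\varepsilon$. These two subspaces are dual to each other, and $\mathcal G^k$ maps the first to the second.

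\begin{lem}\label{iso}
The maps $\sym:(C_p)_\lambda\to\Ch_p^W$, $\pi:\Ch_p^W\to(C_p)_\lambda$ and $\psi:\Ch_p^W\to(\Fl^{m-p})^W$ are isomorphisms.
\end{lem}
\begin{proof}
Regard exterior powers as spaces of skew-symmetric tensors. Then $C_p$ and $\Ch_p$ lie in tensor powers of $U(\n)$ and $U(\fa)$, which are spanned by tuples of words in the generators. The map $\sym$ sends a tuple of words of weight $\lambda$ to the sum of its multilinear lifts under $\pi$. The group $W$ permutes these lifts simply transitively. So $\sym$ takes invariant values, $\pi\sym=|W|\,\id$ and $\sym\pi=\sum_{g\in W}g$. This proves the first two statements.

Each $g\in W$ commutes with $d$, maps $\Ch_L$ to $\Ch_{gL}$, and satisfies $ge=\varepsilon(g)e$. The formula for $\chi=\psi^{-1}$ therefore gives $g\chi=\varepsilon(g)\chi g$, which proves the third.
\end{proof}

\subsection{Symmetrization and the Shapovalov form}
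By \S\ref{dep}, we may choose the data of \S\ref{bf} so that
\begin{equation}\label{lift}
(\alpha_u,\alpha_{u'})=(\alpha_{c(u)},\alpha_{c(u')}),\qquad\Lambda_j(h_u)=\Lambda_j(h_{c(u)}),\qquad\Lambda_0(\bar h_u)=\Lambda_0(\bar h_{c(u)}).
\end{equation}
The weights of $\cc$ in \S\ref{bf} are then the given weights \eqref{wts}.

\begin{lem}\label{pij}
For $x\in\Ch_p$ and $y\in(C_p)_\lambda$ we have $S^p(\pi x,y)=S^p(x,\sym y)$.
\end{lem}
\begin{proof}
Distinct weights are orthogonal, so we may replace $\sym$ by $\jmath$. By \eqref{Sp}, it is then enough to prove $S(\pi x,y)=S(x,\jmath y)$ for the Lie algebras and for each pair of Verma modules, in all weights.

The homomorphism $\pi$ commutes with $P$. By \eqref{lift}, it preserves all the numbers that occur in \eqref{nu}, \eqref{D}, \eqref{nuM} and \eqref{thw}. It therefore intertwines the maps $\nu$, $\nu^\sigma$, $D$ and $\nu_M$ with their counterparts for $\fa$.

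The required equality is clear if $y$ is a generator $F_s$ or a highest weight vector. If $y=[y_1,y_2]$, then \eqref{rec} and induction on the degree of $y$ give
\[ S(\pi x,y)=S\big((\pi\ox\pi)\nu x,\ y_1\ox y_2\big)=S(\nu x,\ \jmath y_1\ox\jmath y_2)=S(x,\jmath y).\]
The same computation, with $\nu_M$ in place of $\nu$, applies to a vector $y=y_1y_2$ of a Verma module $M$, where $y_1$ lies in the Lie algebra and $y_2\in M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\gse$ be the extension defined by \eqref{Om}. The statements about the vertical maps follow from Theorem \ref{psi} and Lemma \ref{iso}. For $y\in(C_p)_\lambda$ and $F\in(\Fl^{m-p})^W$, Lemma \ref{pij} and Theorem \ref{multi} give
\[ S^p(y,\pi\psi^{-1}F)=S^p(\sym y,\psi^{-1}F)=(-1)^{m-p}\,T^p\,G(\psi\sym y,F).\]
This says that the diagram commutes.\qed

\section{A formula for the cocycle $\Omega$}\label{prop}
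Let $G_0$ be the geometric form for $N=0$ and $\Lambda_0=0$, so that only the hyperplanes $t_u=t_{u'}$ contribute. Identify $\lambda$ with the weight $\sum_iP\alpha_{c(i)}$.

\begin{cor}\label{formula}
For $x,y\in\ns$ of weight $\lambda$,
\[ \Omega(\varphi y,x)=q^\sigma(\lambda)\,S(y,x)-\tfrac12S(\nu^\sigma y,\nu^\sigma x)=\frac{(-1)^m}{|W|}\,G_0\big(\psi\sym(yv),\psi\sym(xv)\big).\]
\end{cor}
\begin{proof}
The first equality follows from \eqref{D} and Lemma \ref{adj}. In $M^\sigma(0)$ we have $S(yv,xv)=\Omega(\varphi y,x)$. The second equality is therefore Theorem \ref{main} for $p=0$, together with $\pi\sym=|W|\,\id$.
\end{proof}

Up to sign conventions, the last expression is the definition of the cocycle in \cite[\S5.7, \S7.3]{VY}. Thus $\gse$ is the extension found there, and the middle expression computes its cocycle without reference to arrangements.

\begin{exmp}
Take the Cartan matrix of type $D_4^{(1)}$, with central node $0$ and $\sigma=(1234)$. Let $x=\ol{[[F_0,F_1],F_2]}$. Then $q^\sigma(\lambda)=\frac32$ and $S(x,x)=4$. Writing $y\wx z$ here for $y\ox z-z\ox y$, we find from \eqref{nu} that
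\[ \nu^\sigma x=\tfrac12[F_0,\bar F_1]\wx\bar F_1+F_0\wx\ol{[F_1,F_2]}.\]
The second term lies in the kernel of $S$, and the first has square $8$. Hence $\Omega(\varphi x,x)=6-4=2$. Since $m=3$ and $|W|=8$, Corollary \ref{formula} gives the value $-16$ for $G_0$. This agrees with the count of tuples of hyperplanes in \cite[\S8]{VY}.
\end{exmp}

\end{document}
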